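\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\wg}{\mathcal{W}}

\begin{document}
\title{Widest Paths in Bounded Value Iteration:\\
A Short Correctness Proof by Counting States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for Widest-Path BVI}
\institute{}
\maketitle

\begin{abstract}
\emph{Bounded value iteration (BVI)} encloses the value of a stochastic
reachability game between lower and upper bounds. Phalakarn, Takisaka, Haas and
Hasuo showed that sound and convergent upper bounds can be obtained from
\emph{widest paths}, without computing end components. We give a one-page proof
of their theorem, for the unmodified algorithm and all finite games. It uses no
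analysis of strategies, no subsequences and no uniqueness of fixed points.
Instead it shows that each iteration improves the error bound at one more state.
This also gives a rate: with $n$ non-terminal states and smallest positive
transition probability $p$, the error shrinks by a factor $1-p^n$ every $n$
iterations.
\end{abstract}

\section{Introduction}

\subsection{Stochastic Games and Value Iteration (VI)}
A \emph{stochastic game}~\cite{Condon} is played by Maximizer and Minimizer on
a finite set of states. The owner of the current state picks an action, and
chance picks the next state from a distribution attached to that action. The
\emph{value} $V(s)$ is the probability of reaching a target $\one$ from $s$
under best play on both sides. The function $V$ is the least fixed point of the
\emph{Bellman operator} $\X$, and \emph{value iteration} approaches it from
below by $L_i=\X^i\bot$. These iterates alone do not show how large the
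remaining error is.

\subsection{Bounded Value Iteration (BVI) and Widest Paths}
BVI certifies the error by also maintaining upper bounds $U_i$. Iterating $\X$
from above is not enough: in an \emph{end component}, a region where the play
can stay forever, states may keep confirming each other's overestimates.

Phalakarn, Takisaka, Haas and Hasuo~\cite{PTHH} avoid this as follows. They
keep only those actions of Minimizer that look best under $L_i$, weight each
remaining transition by an average of $U_{i-1}$, and cap the bound at each state
by the width of a widest path to $\one$. Their main result is that these bounds
are \emph{sound} ($V\le U_i$) and \emph{convergent}
($U_i\to V$)~\cite[Thms.~4.10 and~4.11]{PTHH}.

Their soundness proof uses an auxiliary algorithm to build paths along which
$V$ never decreases. Their convergence proof first shows that Minimizer's
retained actions are eventually optimal. It then extracts a subsequence with a
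constant strategy by the infinite pigeonhole principle, discards the states of
value zero, and applies a uniqueness theorem for Markov
chains~\cite[Thm.~10.19]{BK}. As they note, this argument is nonconstructive.

\subsection{Contribution: Correctness by Counting States}
We replace all of these steps by two short lemmas, each about a single edge of
the weighted graph.
\begin{itemize}
\item (Soundness) An average is at most its largest term. Following the edge to
that term shows that the update preserves $\X U_i\le U_i$, which implies
$V\le U_i$.
\item (Convergence) We compare $U_i$ with $L_{i+1}$ instead of $V$. Suppose that
the gap $U_i-L_{i+1}$ is small on a set $B$ containing the target and the sink.
Among the states outside $B$, take one with the largest upper bound. Its widest
path has to enter $B$, and the state just before the entry gets an improved gap
in the next iteration. So the set can be enlarged by one state per iteration.
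\end{itemize}
The comparison with $L_{i+1}$ works in every iteration, whether or not
Minimizer's retained actions are optimal. This is why we never have to wait for
them to stabilize. The only fact about games that we import is the textbook
description of $V$ as a least fixed point, which~\cite{PTHH} uses too. Even the
convergence of $L_i$ comes out of the proof.

\subsection{Related Works}\label{sec:related}
The closest work is by Phalakarn, Tsai and Hasuo~\cite{PTH}, who also seek a
cleaner account of~\cite{PTHH}. They identify the dependence of $U_i$ on $L_i$
as a source of complication, and remove it by changing the algorithm to one that
solves \emph{two-player widest path games}. They then prove that the resulting
operator has a unique fixed point, by a principle they call \emph{maximality
inheritance}: the property of maximizing the difference between two fixed points
passes from a state to its successors. Our proof keeps the original algorithm
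and makes use of that dependence. It needs no auxiliary game, no limit function
and no continuity argument to pass from fixed points to iterates. Convergence
and uniqueness for a two-player update follow from it in a few
lines (\S\ref{sec:twoplayer}).

Several ingredients have precedents. The first BVI for general stochastic
games~\cite{KKKW,EKKW} lowers the bounds in end components to those of their
\emph{best exits}, and its convergence proof examines the states of largest
limiting error. Our Lem.~\ref{lem:onemore} can be read as a finite-time relative
of that argument and of maximality inheritance. Certifying an upper bound by
$\X U\le U$ is Park induction, used for instance in optimistic value
iteration~\cite{HK}. For Markov decision processes whose end components have
been collapsed, Haddad and Monmege~\cite{HM} prove a rate of the same form as
ours. Growing a set of states while losing a constant factor per step is also a
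familiar device for averaging processes on changing graphs~\cite{BHOT}. What we
add is the observation that, for the gap $U_i-L_{i+1}$, a widest path always
supplies the next state. We know of no earlier explicit rate for the algorithm
of~\cite{PTHH}.

\subsection{Organization}
We fix notation in \S\ref{sec:prelim} and recall the algorithm in
\S\ref{sec:bvi}. The whole proof is in \S\ref{sec:proof}. Two complements, not
needed for the main theorem, are in \S\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}
Functions $S\to[0,1]$ are compared pointwise, and their minima are taken
pointwise. We write $\bot$ and $\top$ for the constant functions $0$ and $1$,
and $\|f\|$ for $\max_{s}|f(s)|$.

\subsection{Stochastic Games}
\begin{definition}[stochastic game (SG)]
An SG has a finite set $S$ of states, each owned by Maximizer or by Minimizer.
Each state $s$ has a finite nonempty set $\Av(s)$ of actions, and each
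$a\in\Av(s)$ has a probability distribution $\delta(s,a,\cdot)$ on $S$, whose
support is written $\post(s,a)$. There are an initial state $s_I$, a target
$\one$ and a sink $\zero\ne\one$. The only action at $\one$, and the only action
at $\zero$, is a self-loop.
\end{definition}

We fix an SG throughout, and put
\[
 n=|S|-2,\qquad p=\text{the smallest positive value of }\delta .
\]
We assume $n\ge1$; for $n=0$ the algorithm below is exact after one iteration.

\begin{definition}[value function $V$]
A strategy of a player selects an action at each state of that player. The value
of $s$ is $V(s)=\max_\tau\min_\sigma\mathbb{P}^{\tau,\sigma}_s(\Diamond\one)$.
Here $\tau$ and $\sigma$ range over the strategies of Maximizer and Minimizer,
and $\mathbb{P}^{\tau,\sigma}_s(\Diamond\one)$ is the probability of reaching
$\one$ from $s$ in the Markov chain they induce.
\end{definition}

\subsection{Widest Paths}
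\begin{definition}[widest path width]
Consider a directed graph on $S$ with edge weights $w(s,t)\in[0,1]$. The
\emph{width} of a path is its least edge weight, or $1$ if it has no edge. The
\emph{widest path width} $W(s)$ is the largest width of a path from $s$ to
$\one$, or $0$ if there is no such path.
\end{definition}
Prepending an edge to a path shows that
\begin{equation}\label{eq:prepend}
 \min\{w(s,t),\,W(t)\}\le W(s)\qquad\text{for every edge }(s,t).
\end{equation}

\section{(Bounded) Value Iteration}\label{sec:bvi}

\subsection{The Bellman Operator}
\begin{definition}[Bellman operator $\X$]
For $f\colon S\to[0,1]$ and $a\in\Av(s)$, let
\[
 (\X_af)(s)=\sum_{u\in S}\delta(s,a,u)\,f(u)\qquad\text{if }s\ne\zero,\one,
\]
and let $(\X_af)(\zero)=0$ and $(\X_af)(\one)=1$. Then $(\X f)(s)$ is the
maximum of $(\X_af)(s)$ over $a\in\Av(s)$ if Maximizer owns $s$, and the minimum
if Minimizer does.
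\end{definition}
These operators are monotone. We use the following standard fact. Its second
sentence follows from the first by the Knaster--Tarski theorem~\cite{Tarski}.

\begin{theorem}[see e.g.~\cite{CH}]\label{thm:lfp}
$V$ is the least fixed point of $\X$. Consequently, $\X f\le f$ implies
$V\le f$.
\end{theorem}

\subsection{Upper Bounds Given by Widest Paths}
The next two definitions restate Algorithm~3 of~\cite{PTHH}.

\begin{definition}[the graph $\wg(\Av',f)$]
A \emph{Minimizer restriction} $\Av'$ assigns to each state $s$ a nonempty set
$\Av'(s)\subseteq\Av(s)$, with equality at Maximizer's states. Given also
$f\colon S\to[0,1]$, the graph $\wg(\Av',f)$ has an edge $(s,t)$ whenever
$t\in\post(s,a)$ for some $a\in\Av'(s)$. The weight of this edge is
\[
 w(s,t)=\max\{\,(\X_af)(s)\mid a\in\Av'(s),\ t\in\post(s,a)\,\}.
\]
We write $W[\Av',f]\colon S\to[0,1]$ for the widest path width in this graph.
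\end{definition}

\begin{definition}[the bounds $L_i$ and $U_i$]
Let $L_0=\bot$ and $U_0=\top$. For $i\ge1$, let
\[
 L_i=\X L_{i-1},\qquad U_i=\min\{\,U_{i-1},\;W[\Av_i,U_{i-1}]\,\},
\]
where $\Av_i$ is the Minimizer restriction that keeps, at each state $s$ of
Minimizer, the actions $a$ minimizing $(\X_aL_i)(s)$. Given a threshold
$\varepsilon>0$, the algorithm stops at the first $i$ with
$U_i(s_I)-L_i(s_I)\le\varepsilon$. For the analysis we let both sequences
continue forever.
\end{definition}

By construction $U_0\ge U_1\ge\cdots$. Since $\X$ is monotone and $\X V=V$, we
also have $L_0\le L_1\le\cdots\le V$. Finally,
\begin{equation}\label{eq:greedy}
 (\X_aL_i)(s)\le L_{i+1}(s)\qquad\text{for all }s\in S\text{ and }a\in\Av_i(s).
\end{equation}
Indeed, at a state of Maximizer the right-hand side is the maximum over all
actions, and at a state of Minimizer the two sides are equal by the choice of
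$\Av_i$.

\section{Our Proof: Soundness and Convergence}\label{sec:proof}

\subsection{Soundness: an Inductive Invariant}

\begin{lemma}\label{lem:invariant}
Let $\Av'$ be a Minimizer restriction, let $f,g\colon S\to[0,1]$, and put
$W=W[\Av',f]$. If $g\le f$ and $g\le W$, then $\X g\le W$.
\end{lemma}
\begin{proof}
Since $W(\one)=1$ and $(\X g)(\zero)=0$, we need only consider
$s\ne\zero,\one$. Choose $a\in\Av'(s)$ with $(\X g)(s)\le(\X_ag)(s)$: take a
maximizing action if Maximizer owns $s$, and any action of $\Av'(s)$ otherwise.
Choose $t\in\post(s,a)$ with the largest $g(t)$. Then
\[
 (\X_ag)(s)\le(\X_af)(s)\le w(s,t)
 \qquad\text{and}\qquad
 (\X_ag)(s)\le g(t)\le W(t).
\]
By~\eqref{eq:prepend}, $(\X_ag)(s)\le W(s)$. \qed
\end{proof}

\begin{theorem}[soundness]\label{thm:sound}
For every $i\ge0$ we have $\X U_i\le U_i$, and hence $V\le U_i$.
\end{theorem}
\begin{proof}
The case $i=0$ is trivial. For $i\ge1$, monotonicity and the induction
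hypothesis give $\X U_i\le\X U_{i-1}\le U_{i-1}$. Lem.~\ref{lem:invariant}, with
$f=U_{i-1}$ and $g=U_i$, gives $\X U_i\le W[\Av_i,U_{i-1}]$. Together these say
$\X U_i\le U_i$. Now apply Thm.~\ref{thm:lfp}. \qed
\end{proof}

\subsection{Convergence: One More State in Each Iteration}
Define the \emph{gap}
\[
 G_i=U_i-L_{i+1}.
\]
We have $G_0\ge G_1\ge\cdots\ge0$. For $i\ge1$ the gap vanishes at $\one$,
because $L_{i+1}(\one)=1$, and at $\zero$, because no path leads from $\zero$ to
$\one$.

\begin{lemma}\label{lem:onemore}
Let $i\ge1$, $\{\zero,\one\}\subseteq B\subsetneq S$ and $0\le b\le d$. Suppose
that $G_{i-1}\le b$ on $B$ and $G_{i-1}\le d$ on $S$. Then some state
$t\notin B$ satisfies $G_i(t)\le d-p\,(d-b)$.
\end{lemma}
\begin{proof}
Among the states outside $B$, let $s$ have the largest $U_i(s)$. If $U_i(s)=0$,
take $t=s$. Otherwise, by the definition of $U_i$, the graph
$\wg(\Av_i,U_{i-1})$ contains a path from $s$ to $\one$ of width at least
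$U_i(s)$. This path has an edge $(t,t')$ with $t\notin B$ and $t'\in B$. Let
$a\in\Av_i(t)$, with $t'\in\post(t,a)$, attain the weight of that edge. Then
\[
 U_i(t)\;\le\;U_i(s)\;\le\;w(t,t')\;=\;(\X_aU_{i-1})(t).
\]
By~\eqref{eq:greedy}, $L_{i+1}(t)\ge(\X_aL_i)(t)$. Subtracting, and using
$t\ne\zero,\one$, we get
\[
 G_i(t)\;\le\;\sum_{u\in S}\delta(t,a,u)\,G_{i-1}(u)
 \;\le\;d-\delta(t,a,t')\,(d-b)\;\le\;d-p\,(d-b).
\]
The middle step bounds $G_{i-1}(t')$ by $b$ and all other gaps by $d$. \qed
\end{proof}

\begin{theorem}[convergence]\label{thm:conv}
For every $i\ge1$ we have $\|G_{i+n}\|\le(1-p^n)\,\|G_i\|$. In particular,
$U_i\to V$ and $L_i\to V$ as $i\to\infty$.
\end{theorem}
\begin{proof}
Let $d=\|G_i\|$. For $k=0,\dots,n$ we find a set $B_k\supseteq\{\zero,\one\}$ of
$k+2$ states such that
\[
 G_{i+k}\le(1-p^k)\,d\qquad\text{on }B_k .
\]
Start with $B_0=\{\zero,\one\}$. Given $B_k$ with $k<n$, note that
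$G_{i+k}\le d$ on $S$. So Lem.~\ref{lem:onemore}, with $b=(1-p^k)d$, yields a
state $t\notin B_k$ with $G_{i+k+1}(t)\le(1-p^{k+1})d$. The states of $B_k$ obey
this bound too, since gaps never increase and $1-p^k\le1-p^{k+1}$. Put
$B_{k+1}=B_k\cup\{t\}$.

As $B_n=S$, the inequality follows. Hence $G_i\to0$, and $L_{i+1}\le V\le U_i$
gives both limits. \qed
\end{proof}

This completes the proof of the main theorem of~\cite{PTHH}.

\section{Further Consequences}\label{sec:further}

\subsection{The Number of Iterations}
\begin{corollary}\label{cor:steps}
For $0<\varepsilon<1$, the algorithm stops after at most
$2+n\lceil p^{-n}\ln(1/\varepsilon)\rceil$ iterations.
\end{corollary}
\begin{proof}
Let $m=\lceil p^{-n}\ln(1/\varepsilon)\rceil$. By Thm.~\ref{thm:conv},
\[
 U_{2+mn}-L_{2+mn}\;\le\;G_{1+mn}\;\le\;(1-p^n)^m\;\le\;e^{-mp^n}
 \;\le\;\varepsilon. \tag*{\qed}
\]
\end{proof}

The factor $p^{-n}$ cannot be avoided, as a standard kind of example shows
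(cf.~\cite{HM}).

\begin{example}
Let $p\le1/2$. Take a Markov chain with states $s_I=s_1,s_2,\dots,s_n$,
$s_{n+1}=\one$ and an unreachable sink. For $j\le n$, the state $s_j$ moves to
$s_{j+1}$ with probability $p$ and to $s_1$ otherwise. Then $V(s_I)=1$, so
$U_i(s_I)=1$ for all $i$. On the other hand, $L_i(s_I)$ is the probability of
reaching $\one$ in fewer than $i$ steps. This requires $n$ consecutive forward
moves, so $L_i(s_I)\le ip^n$ by a union bound. The algorithm therefore needs at
least $(1-\varepsilon)p^{-n}$ iterations. For fixed $\varepsilon$,
Cor.~\ref{cor:steps} is thus tight up to a factor $O(n)$.
\end{example}

\subsection{Two-Player Widest Paths}\label{sec:twoplayer}
The idea of~\cite{PTH} is to let Minimizer play against the widest path, instead
of reading Minimizer's actions off $L_i$. We formulate such an update as
follows. For a strategy $\sigma$ of Minimizer, let $\Av_\sigma$ be the Minimizer
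restriction that keeps only the actions chosen by $\sigma$, and put
\[
 \Omega f=\min_\sigma W[\Av_\sigma,f].
\]
The function $W[\Av',f]$ is monotone in both $\Av'$ and $f$. Hence $\Omega$ is
monotone, and the iterates $\Omega^i\top$ are non-increasing.

\begin{corollary}
We have $V\le\Omega^i\top\le U_i$ for every $i\ge0$. Moreover, $V$ is the unique
fixed point of $\Omega$.
\end{corollary}
\begin{proof}
Suppose $\Omega f\le f$, and let $g=\Omega f$. Lem.~\ref{lem:invariant}, applied
to each $\Av_\sigma$, gives $\X g\le g$, so $V\le\Omega f$. Thus $V$ lies below
every $\Omega^i\top$ and below every fixed point of $\Omega$.

We prove $\Omega^i\top\le U_i$ by induction, the case $i=0$ being trivial.
Choosing $\sigma$ within $\Av_i$ shows
$\Omega^i\top\le\Omega U_{i-1}\le W[\Av_i,U_{i-1}]$. Also
$\Omega^i\top\le\Omega^{i-1}\top\le U_{i-1}$. Hence $\Omega^i\top\le U_i$.

Finally, $\Omega$ has a fixed point by the Knaster--Tarski theorem. Any fixed
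point $f$ satisfies $V\le f\le\Omega^i\top\le U_i$ for all $i$, so $f=V$ by
Thm.~\ref{thm:conv}. \qed
\end{proof}

\section{Conclusions and Future Work}
The correctness of widest-path BVI comes down to one invariant,
$\X U_i\le U_i$, and one count: every iteration improves the bound on
$U_i-L_{i+1}$ at a further state. The count yields an explicit rate, which also
bounds the error of the two-player update. We leave open whether the factor $n$
in Cor.~\ref{cor:steps} can be removed, and whether a similar count applies to
objectives other than reachability.

\end{document}
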